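# Murnaghan–Nakayama and Littlewood–Richardson rules for refined canonical Grothendieck functions and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kundu and Pattanayak found a closed formula for multiplication by a power sum in the two-parameter dual canonical Grothendieck basis. They asked for an extension to two infinite sequences of parameters. We give this extension, and then go beyond power sums in two ways. First, multiplication by $\prod_i(1-x_i/v)/(1-x_i/u)$ has completely factored coefficients. This yields a Hecke-type Murnaghan–Nakayama rule and a rule for all hook Schur functions. Second, we prove a Littlewood–Richardson rule for both the refined canonical basis and its dual, which is cancellation-free for constant parameters.

## 1. Introduction

### 1.1. Notation

We work with symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q[a_1,a_2,\dots,b_1,b_2,\dots]$, in plethystic notation. Put $A_m=a_1+\dots+a_m$ and $B_m=b_1+\dots+b_m$, both zero for $m\le0$. The *refined dual canonical Grothendieck functions* of Hwang, Jang, Kim, Song and Song [HJKSS, §1.2] are
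$$g_\lambda=g_\lambda(X;b)=\det\big(h_{\lambda_i-i+j}[X-A_{\lambda_i-1}+B_{i-1}]\big)_{i,j=1}^n,\qquad n\ge\ell(\lambda).$$
The top-degree part of $g_\lambda$ is $s_\lambda$, so these functions form a basis. The Hall-dual basis consists of the *refined canonical Grothendieck functions* $G_\lambda$ [HJKSS, §1.2]. The *constant specialization* $a_j=-\alpha$, $b_i=\beta$ gives Yeliussizov's $g_\lambda^{(\alpha,\beta)}$ and $G_\lambda^{(-\alpha,-\beta)}$ [Ye].

We write $[g_\mu]f$ for the coefficient of $g_\mu$ in $f$. Skew functions are defined by $g_\nu[X+Y]=\sum_\kappa g_{\nu/\kappa}[Y]\,g_\kappa[X]$. By duality,
$$[G_\nu](G_\kappa G_\mu)=[g_\mu]\,g_{\nu/\kappa}.\tag{1}$$

We use English diagrams, set $\lambda_0=\infty$, and write $\mathbf 1(\cdot)$ for an indicator. Let $C(\lambda)$ be the set of removable corners of $\lambda$. A skew diagram $\mu/\lambda$ has the following data.

- $d$ is its number of cells and $c$ its number of edge-connected components.
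- $I$ and $J$ are its sets of occupied rows and columns, and $r=|I|$. If it is nonempty, $i_0=\min I$ and $i_1=\max I$.
- $\Pi$ is its set of *pinches*: the cells $(i,j)\in\lambda$ with $(i,j+1),(i+1,j)\in\mu/\lambda$ and $(i+1,j+1)\notin\mu$.

A pinch records a point where two consecutive components touch. A *broken ribbon* is a skew diagram with no $2\times2$ block. It is *corner-connected* if $|\Pi|=c-1$. Equivalently, $I$ is a nonempty interval and $\mu_{i+1}\ge\lambda_i$ for $i_0\le i<i_1$.

### 1.2. Previous results

The best closed rule known for $p_kg_\lambda$ is due to Kundu and Pattanayak [KP, Theorem A], and concerns the constant specialization. The diagonal coefficient is $|C(\lambda)|\,((-\alpha)^k-\beta^k)$. The other coefficients are supported on corner-connected broken ribbons, where they equal
$$(-1)^{r-c}(\alpha+\beta)^{c-1}\,[z^{k-d-c+1}]\,(1+\alpha z)^{-(d+c-M)}(1-\beta z)^{-M}.\tag{2}$$
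Here $M=r-1+\mathbf 1(\mu_{i_0}=\lambda_{i_0-1})+\mathbf 1(\lambda_{i_1}=\lambda_{i_1+1})$. The case $(\alpha,\beta)=(0,1)$ is due to Hiep and Thuy [HT], who evaluated the stable case of Nguyen's signed rule [Ng]. Rules for the $G$-basis with constant parameters are in [NHST, Ku, KP]. The closing remark of [KP] asks for an extension of (2) to refined parameters.

For refined parameters, Iwao, Motegi and Scrimshaw gave determinantal and Pieri-type formulas [IMS1]. They also expressed multiplication by a Schur function through noncommutative operators [IMS2, Theorem 3.2]. That expression is an alternating sum, and [KP] evaluates it for power sums and constant parameters.

Buch [Bu] determined the structure constants of both bases for $(\alpha,\beta)=(0,1)$, and the two-parameter case reduces to his [Ye]. Extending Buch's rules to refined parameters is raised in [HJKSS, §9]. I know of no earlier solution to this problem or to the one in [KP].

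### 1.3. New results

Suppose $\mu/\lambda$ is a corner-connected broken ribbon. Form a set $Z$ of parameters from $\{b_i:i\in I\}\cup\{a_j:j\in J\}$ by two replacements:

- replace $b_{i_1}$ by $a_{\lambda_{i_1}}$ if $\lambda_{i_1}>\lambda_{i_1+1}$;
- replace $a_{\mu_{i_0}}$ by $b_{i_0-1}$ if $\mu_{i_0}=\lambda_{i_0-1}$.

A ribbon with $m$ cells occupies $m+1$ rows and columns in total, so $|Z|=d+c$.

**Theorem 1 (refined Murnaghan–Nakayama rule).** *For $k\ge1$,*
$$p_k\,g_\lambda=\sum_{(i,j)\in C(\lambda)}(a_j^k-b_i^k)\,g_\lambda+\sum_\mu(-1)^{r-c}\prod_{(i,j)\in\Pi}(b_i-a_j)\cdot h_{k-d-c+1}(Z)\,g_\mu ,$$
*where $\mu/\lambda$ runs over the corner-connected broken ribbons.*

Exactly $M$ elements of $Z$ are $b$'s, so the constant specialization is (2). An off-diagonal term is nonzero exactly when $k\ge d+c-1$. In that case $h_{k-d-c+1}(1,\dots,1)\neq0$. Hence $b_i-a_j$ divides the coefficient exactly once if $(i,j)$ is a pinch, and does not divide it otherwise. This refines the divisibility law of [KP].

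Theorem 1 is the first-order term of an exact formula. Put
$$E(v)=\prod_i(1-x_i/v),\qquad \Omega(u,v)=E(v)/E(u).$$
These series, and the rational functions below, are expanded in powers of $1/u$ and $1/v$.

**Theorem 2 (product formula).** *The coefficient $W_{\lambda\mu}(u,v)=[g_\mu]\big(\Omega(u,v)g_\lambda\big)$ vanishes unless $\mu/\lambda$ is a broken ribbon, possibly empty. In that case*
$$W_{\lambda\mu}=\frac{(-1)^{r-c}(v-u)^{c-|\Pi|}\prod_{(i,j)\in\Pi}(v-u+b_i-a_j)}{\prod_{j\in J}(u-a_j)\prod_{i\in I}(v-b_i)}\prod_{\substack{(i,j)\in C(\lambda)\\(i+1,j)\notin\mu}}\frac{u-b_i}{u-a_j}\prod_{\substack{(i,j)\in C(\lambda)\\(i,j+1)\notin\mu}}\frac{v-a_j}{v-b_i}.$$

Recall the standard expansions
$$\Omega\Big(\frac1x,\frac1{tx}\Big)=\sum_{k\ge0}h_k[(1-t)X]\,x^k,\qquad \Omega\Big(\frac1x,\frac1y\Big)=1+(x-y)\sum_{m,l\ge0}x^m(-y)^l\,s_{(m+1,1^l)}.$$
So Theorem 2 gives multiplication by each Hall–Littlewood function $h_k[(1-t)X]$, and by each hook Schur function, as one coefficient of an explicit rational function. At $a=b=0$ it is the Hecke algebra Murnaghan–Nakayama rule [Ra, Ko].

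The next theorem treats arbitrary products. Fix $n\ge1$ and order $2n$ letters by
$$1'\prec2'\prec\dots\prec n'\prec n\prec\dots\prec2\prec1 .$$
A *tableau* of shape $\nu/\kappa$ is a filling that weakly increases under $\prec$ along rows and down columns, with no unprimed letter repeated in a column. Thus, as integers, the unprimed letters weakly decrease along rows and strictly decrease down columns.

A cell is *initial* unless the cell immediately to its left contains the same letter. For a cell $\gamma=(i,j)$ put
$$y_\gamma=\begin{cases}a_{j-1}&\text{if $\gamma$ is not initial,}\\ b_{s+i-1}&\text{if $\gamma$ is initial with letter } s,\\ b_s&\text{if $\gamma$ is initial with letter } s'.\end{cases}$$

Read the cells by columns from left to right, and each column from bottom to top. A *$(\lambda,\mu)$-marking* is a set of unprimed cells with the following property. Start from $\lambda$, and add a box to row $s$ whenever a marked $s$ is read. Then every shape obtained is a partition, and the last one is $\mu$.

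For a partition $\pi$, put
$$\zeta_s(\pi)=\begin{cases}a_{\pi_s}&\text{if }\pi_s>\pi_{s+1},\\ b_s&\text{if }\pi_s=\pi_{s+1}.\end{cases}$$
The *weight* of a marked tableau is the product over its cells $\gamma=(i,j)$ of

- $1$, if $\gamma$ is marked;
- $\zeta_s(\pi)-y_\gamma$, if $\gamma$ holds an unmarked $s$ and $\pi$ is the current partition when $\gamma$ is read;
- $b_{s+i-1}-y_\gamma$, if $\gamma$ holds $s'$.

**Theorem 3 (Littlewood–Richardson rule).** *Let $n\ge\max(1,\ell(\lambda),\ell(\mu))$. Then $[g_\mu](g_{\nu/\kappa}\,g_\lambda)$ is the sum of the weights of the $(\lambda,\mu)$-marked tableaux of shape $\nu/\kappa$.*

Taking $\kappa=\varnothing$ gives the structure constants of the $g$-basis. Primed letters can then be ignored, since a primed letter in cell $(1,1)$ has weight $0$. Taking $\lambda=\varnothing$ gives the structure constants of the $G$-basis, by (1).

For example, indicate marks by bars. The marked tableaux for $[g_{21}](g_2g_{11})$ are $\bar1\,1$, $\ 2\,\bar1$ and $1\,\bar1$. Their weights are $a_2-a_1$, $\ a_1-b_2$ and $0$, so the coefficient is $a_2-b_2$. As this shows, weights can partly cancel for generic parameters. For constant parameters they cannot.

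**Corollary 4.** *In the constant specialization,*
$$[g_\mu](g_{\nu/\kappa}\,g_\lambda)=(-\alpha-\beta)^{|\nu/\kappa|+|\lambda|-|\mu|}\,N .$$
*Here $N$ counts the $(\lambda,\mu)$-marked tableaux without primed letters in which every unmarked letter $s$ is initial and is read when $\pi_s>\pi_{s+1}$.*

Thus Theorem 3 specializes to a counting rule for Buch's product and coproduct coefficients.

Finally, we refine the rules of [NHST, Ku] and [KP, Theorem D] for the $G$-basis.

**Theorem 5.** *The coefficient $[G_\mu](p_kG_\lambda)=[g_\lambda](p_k^\perp g_\mu)$ vanishes unless $\mu/\lambda$ is nonempty and edge-connected. In that case it equals*
$$(-1)^{k-|J|}\;e_{r+|J|-1-k}\big(b_{i_0},\dots,b_{i_1-1},\,a_{\lambda_{i_1}+1},\dots,a_{\mu_{i_0}-1}\big)\prod_{(i,j),\,(i+1,j+1)\in\mu/\lambda}(b_i-a_j).$$

The proofs start from the determinant defining $g_\lambda$ and use none of the rules quoted above. Several ideas come from earlier work.

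- The operators $D_s$ below are a variant of those in [IMS2].
- Composing two Pieri rules row by row is the method of the first proof in [HT].
- Marked tableaux are modelled on the barred tableaux of Molev–Sagan [MS] and Molev [Mo].
- The cancellation in Section 5 adapts Stembridge's proof of the classical rule [St]; see also [Kr].

## 2. Coefficients as residues

If $S$ is a sum of $m$ letters and $Y$ is any alphabet, then
$$h_k[-S]=0\quad(k>m),\qquad h_m[z-S]=\prod_{y\in S}(z-y),\tag{3}$$
$$h_k[Y+z]-h_k[Y+w]=(z-w)\,h_{k-1}[Y+z+w].\tag{4}$$

Fix $n\ge1$. Put $U=u_1+\dots+u_n$, $\ \Delta=\prod_{i<j}(u_i-u_j)$ and $\bar f=f[U-B_n]$. For $\ell(\mu)\le n$ put
$$\chi_\mu=\prod_{i=1}^n\frac1{\prod_{m=1}^{\mu_i}(u_i-a_m)\prod_{l=i}^n(u_i-b_l)} .$$
Let $\operatorname{Res}$ denote the coefficient of $u_1^{-1}\cdots u_n^{-1}$ in the expansion in descending powers of the $u_i$.

**Lemma 6.** *(a) If $\ell(\mu)\le n$, then $[g_\mu]f=\operatorname{Res}(\Delta\bar f\chi_\mu)$ for every symmetric function $f$.*

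*(b) Let $b'$ be a second parameter sequence, with partial sums $B'_m$, and let $n\ge\ell(\nu),\ell(\kappa)$. The coefficient of $g_\kappa(X;b)$ in $g_\nu(X+Y;b')$ is*
$$\det\big(h_{\nu_i-\kappa_j-i+j}[Y+A_{\kappa_j}-A_{\nu_i-1}+B'_{i-1}-B_{j-1}]\big)_{i,j=1}^n.\tag{5}$$
*It vanishes unless $\kappa\subseteq\nu$.*

For $b'=b$, formula (5) is the known skew Jacobi–Trudi formula; see [IMS1].

*Proof.* In a determinant $\det(h_{m_i+j}[Y_i])$, we may subtract the same set of at most $j-1$ letters from all alphabets in column $j$. This is a unitriangular column operation.

Suppose $\ell(\nu)>n$. In the determinant for $\bar g_\nu$, subtract $U$ in each column $j>n$. For $i\le n+1\le j$ the entry becomes
$$h_{\nu_i-i+j}[-A_{\nu_i-1}-b_i-\dots-b_n].$$
It involves $\nu_i+n-i$ letters, so it is zero by (3). This zero block forces $\bar g_\nu=0$.

Now suppose $\ell(\nu)\le n$. For any alphabets $Y_i$,
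$$\det\big(h_{\nu_i+n-i}[u_j+Y_i]\big)=\Delta\cdot\det\big(h_{\nu_i-i+j}[U+Y_i]\big).$$
Indeed, on the left subtract column $n$ from the earlier columns, then column $n-1$, and so on, removing the factor given by (4) each time. This extracts $\Delta$ and leaves the entries $h_{\nu_i-i+j}[u_j+\dots+u_n+Y_i]$. The first paragraph identifies the resulting determinant with the one on the right.

In one variable, for $N\ge1$,
$$[u^{-1}]\,\frac{h_m[u+Y]}{(u-z_1)\cdots(u-z_N)}=h_{m-N+1}[Y+z_1+\dots+z_N].$$
Applying this in each column shows that $\operatorname{Res}\big(\Delta\,g_\nu(U-B_n+Y;b')\,\chi_\kappa\big)$ equals (5).

If $\nu_k<\kappa_k$ for some $k$, the entries of (5) with $i\ge k\ge j$ have negative index, so (5) vanishes.

Take $Y=0$ and $b'=b$. If $\nu_k>\kappa_k$ for some $k$, consider the entries with $i\le k\le j$. Their alphabet is minus a sum of $\nu_i-\kappa_j-i+j-1$ letters, so they vanish by (3), and so does (5). If $\nu=\kappa$, the matrix is unitriangular.

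Hence $\operatorname{Res}(\Delta\bar g_\nu\chi_\kappa)=\delta_{\nu\kappa}$ for all $\nu$. This proves (a), and (b) follows from (a) and the residue computed above. ∎

On the free module spanned by the partitions with at most $n$ rows, define
$$D_s\pi=\zeta_s(\pi)\,\pi+\mathbf 1(\pi_s>\pi_{s+1})\,(\pi-\square_s)\qquad(1\le s\le n),$$
where $\pi-\square_s$ has one box fewer in row $s$. Extend $\pi\mapsto\chi_\pi$ linearly.

Fix $\lambda$ with $\ell(\lambda)\le n$, and put $L(\Phi)=\operatorname{Res}(\Delta\bar g_\lambda\Phi)$. By Lemma 6(a), for every element $\xi$ of the module,
$$L(\chi_\xi)=[\lambda]\xi,\qquad L(\bar f\chi_\mu)=[g_\mu](fg_\lambda).\tag{6}$$

**Lemma 7.** *Let $P$ be a polynomial in $u_1,\dots,u_n$. If $s=n$, or if $P$ is symmetric in $u_s$ and $u_{s+1}$, then $L(Pu_s\chi_\xi)=L(P\chi_{D_s\xi})$ for all $\xi$.*

*Proof.* Let $\pi$ be a partition and put $\epsilon=u_s\chi_\pi-\chi_{D_s\pi}$. If $\pi_s>\pi_{s+1}$, then $\epsilon=0$. Otherwise $\epsilon=(u_s-b_s)\chi_\pi$, and there are two cases.

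If $s<n$, then $\epsilon$ is symmetric in $u_s,u_{s+1}$. So $\Delta\bar g_\lambda P\epsilon$ is antisymmetric in these variables and has residue zero.

If $s=n$, then $\pi_n=0$ and $\epsilon$ does not involve $u_n$. So $\Delta\bar g_\lambda P\epsilon$ is a polynomial in $u_n$ and again has residue zero. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1. Two Pieri formulas

These formulas are essentially known (compare [Ye, IMS2]). We derive them in the form we need.

We have $\overline{E(v)}=\prod_{s}(v-u_s)/(v-b_s)$. Apply Lemma 7 for $s=n,n-1,\dots,1$ in turn. At step $s$ the remaining polynomial involves only $u_1,\dots,u_{s-1}$, so the lemma applies. By (6),
$$[g_\mu](E(v)g_\nu)=[\nu]\ \frac{v-D_1}{v-b_1}\cdots\frac{v-D_n}{v-b_n}\ \mu .$$
When $D_i$ acts, row $i$ has length $\mu_i$ and row $i+1$ already has length $\nu_{i+1}$. So the coefficient vanishes unless $\mu/\nu$ is a vertical strip, and then
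$$[g_\mu](E(v)g_\nu)=\prod_i\Big(\frac1{b_i-v}\Big)^{\mu_i-\nu_i}\Big(\frac{v-a_{\mu_i}}{v-b_i}\Big)^{\mathbf 1(\mu_i=\nu_i>\nu_{i+1})}.\tag{7}$$

This matrix is triangular with respect to inclusion. We may therefore invert it on the partitions with at most $n$ rows:
$$[g_\nu](E(u)^{-1}g_\lambda)=[\lambda]\ \frac{u-b_n}{u-D_n}\cdots\frac{u-b_1}{u-D_1}\ \nu .$$
When $(u-D_i)^{-1}$ acts, row $i+1$ still has length $\nu_{i+1}$. This operator shortens row $i$ to any $\lambda_i\in[\nu_{i+1},\nu_i]$, with one factor for each $m\in[\lambda_i,\nu_i]$. The factor is $(u-a_m)^{-1}$ if $m>\nu_{i+1}$, and $(u-b_i)^{-1}$ if $m=\nu_{i+1}$. So the coefficient vanishes unless $\nu/\lambda$ is a horizontal strip, and then
$$[g_\nu](E(u)^{-1}g_\lambda)=\prod_{(i,j)\in\nu/\lambda}\frac1{u-a_j}\ \prod_i\Big(\frac{u-b_i}{u-a_{\lambda_i}}\Big)^{\mathbf 1(\lambda_i>\nu_{i+1})}.\tag{8}$$

### 3.2. Proof of Theorem 2

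The coefficient $W_{\lambda\mu}$ is the sum of the products of (7) and (8) over all $\nu$ with
$$\max(\lambda_i,\mu_i-1)\le\nu_i\le\min(\mu_i,\lambda_{i-1})\quad\text{for all }i.$$
Any such sequence $\nu$ is a partition. One exists exactly when $\lambda\subseteq\mu$ and $\mu_i\le\lambda_{i-1}+1$ for all $i$, that is, when $\mu/\lambda$ is a broken ribbon. Assume this.

There are two choices for $\nu_i$ if $\lambda_i<\mu_i\le\lambda_{i-1}$, and one otherwise. The first case occurs exactly when $i$ is the top row of a component. We then call $(i,\mu_i)$ a *head*.

Let $\nu^+$ be the largest choice, so that $\nu^+/\lambda$ consists of the top cell of each column of $\mu/\lambda$. Its term is
$$\frac{(-1)^{r-c}\prod_{\text{heads }(i,j)}(v-a_j)}{\prod_{j\in J}(u-a_j)\prod_{i\in I}(v-b_i)}\prod_{\substack{(i,j)\in C(\lambda)\\(i+1,j)\notin\mu}}\frac{u-b_i}{u-a_j}\prod_{\substack{(i,j)\in C(\lambda)\\(i+1,j),\,(i,j+1)\notin\mu}}\frac{v-a_j}{v-b_i}.\tag{9}$$
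Indeed, $\lambda_i>\nu^+_{i+1}$ means $\lambda_i>\mu_{i+1}$. Also $\mu_i=\nu_i^+>\nu^+_{i+1}$ holds exactly in the rows of the heads and in the rows with $\lambda_i=\mu_i>\mu_{i+1}$.

The other $\nu$ arise by deleting any subset of the heads. By (7) and (8), deleting the head $(i,j)$ multiplies the term by
$$\rho=-\frac{u-a_j}{v-a_j}\Big(\frac{u-b_{i-1}}{u-a_j}\Big)^{\mathbf 1(\lambda_{i-1}=j)}\Big(\frac{v-a_j}{v-b_{i-1}}\Big)^{\mathbf 1(\mu_{i-1}=j)}.$$
This ratio does not depend on the other choices. We always have $\nu_{i+1}\le\lambda_i<j$, and $\mu_{i-1}=j$ forces $\lambda_{i-1}=\nu_{i-1}=j$.

Summing over $\nu$ therefore replaces the factor $v-a_j$ of each head in (9) by
$$(v-a_j)(1+\rho)=\begin{cases}v-u&\text{if }\lambda_{i-1}>j,\\[2pt] v-u+b_{i-1}-a_j&\text{if }\lambda_{i-1}=j<\mu_{i-1},\\[2pt] (v-u)\dfrac{v-a_j}{v-b_{i-1}}&\text{if }\lambda_{i-1}=j=\mu_{i-1}.\end{cases}$$
In the second case the cells $(i-1,j)$ are exactly the pinches. In the third case they are exactly the corners of $\lambda$ whose lower neighbour lies in $\mu$ and whose right neighbour does not. These corners complete the last product of (9) to the last product of the theorem. ∎

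### 3.3. Proof of Theorem 1

Since $\log\Omega=\sum_kp_k(u^{-k}-v^{-k})/k$,
$$\sum_{k\ge1}u^{-k-1}[g_\mu](p_kg_\lambda)=\partial_vW_{\lambda\mu}\big|_{v=u}.$$
For $\mu=\lambda$ the right side is $\sum_{(i,j)\in C(\lambda)}\big(\frac1{u-a_j}-\frac1{u-b_i}\big)$. This gives the diagonal coefficient.

For a nonempty broken ribbon we have $c-|\Pi|\ge1$, and the derivative vanishes unless $c-|\Pi|=1$. Assume this equality. The derivative is then $W_{\lambda\mu}/(v-u)$ evaluated at $v=u$. The two products over $C(\lambda)$ cancel, except at two kinds of corner $(i,j)$.

- The right neighbour is in $\mu$ and the lower one is not. Then $i\in I$ and $\mu_{i+1}<\lambda_i$. By corner-connectedness this means $i=i_1$ and $\lambda_{i_1}>\lambda_{i_1+1}$. The factor is $(u-b_{i_1})/(u-a_{\lambda_{i_1}})$.
- The lower neighbour is in $\mu$ and the right one is not. Then $i\notin I$ and $i+1\in I$. This means $i=i_0-1$ and $\mu_{i_0}=\lambda_{i_0-1}$. The factor is $(u-a_{\mu_{i_0}})/(u-b_{i_0-1})$.

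These factors perform the two replacements that define $Z$. So the derivative equals
$$(-1)^{r-c}\prod_{(i,j)\in\Pi}(b_i-a_j)\prod_{z\in Z}\frac1{u-z}.$$
Since $|Z|=d+c$, the coefficient of $u^{-k-1}$ in the last product is $h_{k-d-c+1}(Z)$. ∎

## 4. Branching formulas and the proof of Theorem 5

Let $\tau b=(b_2,b_3,\dots)$. For $\kappa\subseteq\nu$ put $Q_i(t)=\prod_{\kappa_i<m<\nu_i}(t-a_m)$.

**Lemma 8.** *(a) The function $g_{\nu/\kappa}[z-w]$ is a product over the edge-connected components $\theta$ of $\nu/\kappa$. A component occupying rows $i_0,\dots,i_1$ contributes*
$$(z-w)\prod_{i_0\le i<i_1}(b_i-w)\prod_{\kappa_{i_1}<j<\nu_{i_0}}(z-a_j)\prod_{(i,j),\,(i+1,j+1)\in\theta}(b_i-a_j).$$

*(b) Summing over the $\kappa$ for which $\nu/\kappa$ is a horizontal strip,*
$$g_\nu(X+z-b_1;b)=\sum_\kappa\Big(\prod_{i:\,\nu_i>\kappa_i}(z-b_i)Q_i(z)\Big)\,g_\kappa(X;\tau b).$$

*(c) Summing over all $\kappa\subseteq\nu$,*
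$$g_\nu(X;\tau b)=\sum_\kappa\Big(\prod_{i:\,\nu_i>\kappa_i}(b_i-b_1)Q_i(b_i)\Big)\,g_\kappa(X;b).$$

Part (a) extends the one-variable branching formula of [Ye].

*Proof.* Put $m_{ij}=\nu_i-\kappa_j-i+j$ and $Y_{ij}=A_{\kappa_j}-A_{\nu_i-1}+B_{i-1}-B_{j-1}$. By Lemma 6(b), each coefficient is $\det(h_{m_{ij}}[z_i-w_j+Y_{ij}])$, where
$$(z_i,w_j)=(z,w)\ \text{ in (a)},\qquad (z,b_j)\ \text{ in (b)},\qquad (b_i,b_1)\ \text{ in (c)}.$$

We may assume $\kappa\subseteq\nu$. If $\nu_{k+1}\le\kappa_k$, then $m_{ij}<0$ for $i>k\ge j$. So the matrix is block triangular. It has a block $(1)$ for each empty row and one block for each component.

Consider the block of a component in rows $i_0,\dots,i_1$. For $i\le j$ we have $\nu_i>\kappa_j$, and by (3) the $(i,j)$ entry is
$$(z_i-w_j)\prod_{\kappa_j<m<\nu_i}(z_i-a_m)\prod_{i\le l<j}(z_i-b_l).\tag{10}$$
In case (c) this vanishes for $i<j$. The block is then lower triangular, which proves (c).

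In cases (a) and (b) we have $z_i=z$. For $i_0\le i<i_1$ factor $Q_i=P_iN_i$, where
$$P_i(t)=\prod_{\kappa_i<m<\nu_{i+1}}(t-a_m),\qquad N_i(t)=\prod_{\nu_{i+1}\le m<\nu_i}(t-a_m).$$
By (4) and (3), the $(i+1,i)$ entry is
$$\frac{(z-w_i)P_i(z)-(b_i-w_i)P_i(b_i)}{z-b_i}.$$

For $i=i_0,\dots,i_1-1$ in turn, subtract $(z-b_i)N_i(z)$ times row $i+1$ from row $i$. By (10) this kills the entries above the diagonal. The diagonal entry becomes $(b_i-w_i)P_i(b_i)N_i(z)$. So the block has determinant
$$(z-w_{i_1})\,Q_{i_1}(z)\prod_{i_0\le i<i_1}(b_i-w_i)\,P_i(b_i)\,N_i(z).$$
With $w_i=w$ this is (a). With $w_i=b_i$ it vanishes unless $i_0=i_1$, which gives (b). ∎

**Proof of Theorem 5.** The two coefficients agree by Hall duality. Since $p_k^\perp=k\,\partial/\partial p_k$, the chain rule gives
$$\sum_{k\ge1}z^{k-1}[g_\lambda](p_k^\perp g_\mu)=\partial_z\,g_{\mu/\lambda}[z-w]\,\big|_{w=z}.$$
By Lemma 8(a), the right side vanishes unless $\mu/\lambda$ has exactly one component. In that case it equals
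$$(-1)^{r-1}\prod_{i_0\le i<i_1}(z-b_i)\prod_{\lambda_{i_1}<j<\mu_{i_0}}(z-a_j)\prod_{(i,j),\,(i+1,j+1)\in\mu/\lambda}(b_i-a_j).$$
Here $r+|J|-2$ factors involve $z$. Extracting the coefficient of $z^{k-1}$ gives the theorem. ∎

## 5. Proof of the Littlewood–Richardson rule

### 5.1. A tableau formula

Expand $g_\nu\big(X+\sum_{s=1}^n(u_s-b_s);\,b\big)$ in two stages.

First apply Lemma 8(b) for $s=1,\dots,n$, with $z=u_s$ and with $\tau^{s-1}b$ in place of $b$. Fill the strip removed at step $s$ with the letter $s$. This gives an expansion in the basis $g(X;\tau^nb)$.

Then apply Lemma 8(c) for $s=n,\dots,1$, again with $\tau^{s-1}b$ in place of $b$. Fill the cells removed at step $s$ with $s'$. This returns to the basis $g(X;b)$.

The fillings obtained are exactly our tableaux. Taking the coefficient of $g_\kappa(X;b)$ gives
$$\overline{g_{\nu/\kappa}}=\sum_T\ \prod_{\gamma=(i,j):\ T(\gamma)=s'}(b_{s+i-1}-y_\gamma)\prod_{\gamma:\ T(\gamma)=s}(u_s-y_\gamma).\tag{11}$$

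We also need a local symmetry.

**(S)** *For any skew shape $\eta/\omega$, the sum of $\prod_\gamma(u_{T(\gamma)}-y_\gamma)$ over its tableaux with letters in $\{s,s+1\}$ is symmetric in $u_s,u_{s+1}$.*

Indeed, by two applications of Lemma 8(b), this sum is the coefficient of $g_\omega(X;\tau^{s+1}b)$ in $g_\eta(X+u_s+u_{s+1}-b_s-b_{s+1};\,\tau^{s-1}b)$.

### 5.2. Proof of Theorem 3

By (6), the desired coefficient is $L(\overline{g_{\nu/\kappa}}\,\chi_\mu)$. Insert (11) and fix the primed part of $T$. Its factor is already the weight prescribed in the theorem.

Let $\gamma_1,\dots,\gamma_N$ be the remaining cells in reading order. From now on $T$ runs over the unprimed tableaux on these cells, and letters are compared as integers. Write $s_l=T(\gamma_l)$ and $y_l=y_{\gamma_l}$. For $0\le k\le N$ put
$$\xi_k(T)=(D_{s_{k+1}}-y_{k+1})\cdots(D_{s_N}-y_N)\,\mu,\qquad \Sigma_k=\sum_TL\Big(\prod_{l\le k}(u_{s_l}-y_l)\ \chi_{\xi_k(T)}\Big).$$

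We must compute $\Sigma_N$. By (6), $\Sigma_0=\sum_T[\lambda]\,\xi_0(T)$. Each operator $D_s-y$ either removes a box from row $s$ with weight $1$, or keeps the current partition $\pi$ with weight $\zeta_s(\pi)-y$. Mark the cells at which a box is removed, and read the process backwards from $\lambda$ to $\mu$. This identifies $\Sigma_0$ with the weighted sum over $(\lambda,\mu)$-markings. It therefore suffices to prove $\Sigma_k=\Sigma_{k-1}$ for $1\le k\le N$.

Let $\gamma_k=(i,j)$. Call two tableaux *equivalent* if they agree on $\gamma_k,\dots,\gamma_N$ and differ only by changing some letters $s$ to $s+1$ or conversely, where $s$ is their common letter in $\gamma_k$. Fix an equivalence class.

The cells containing $s$ or $s+1$ form a skew shape $\sigma$, which is the same throughout the class. Let $\sigma^-$ be its part strictly to the left of column $j$. This is also a skew shape. The cells below $\gamma_k$ contain letters smaller than $s$, so
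$$\sigma^-=\sigma\cap\{\gamma_1,\dots,\gamma_{k-1}\}.$$

Column $j$ meets $\sigma$ in $\gamma_k$, which contains $s$, and possibly in $(i-1,j)$, which then contains $s+1$. The cell $\gamma_k$ puts no restriction on a left neighbour with letter $s$ or $s+1$. If $(i-1,j)$ has a left neighbour in $\sigma$, then $(i,j-1)\in\sigma$ too, because $\sigma$ is a skew shape. So $(i-1,j-1)$ contains $s+1$ in every tableau on $\sigma^-$ with these two letters. This has two consequences.

1. Restriction is a bijection from the class to the set of all tableaux on $\sigma^-$ with letters in $\{s,s+1\}\cap\{1,\dots,n\}$.
2. The number $y_\gamma$ is constant on the class for every $\gamma\notin\sigma^-\cup\{\gamma_k\}$. In particular, $\xi=\xi_k(T)$ is constant on the class.

The terms containing $y_k$ cancel in $\Sigma_k-\Sigma_{k-1}$. So the class contributes
$$L\big(P\,(u_s\chi_\xi-\chi_{D_s\xi})\big),\qquad\text{where}\quad P=\sum_{T\text{ in the class}}\ \prod_{l<k}(u_{s_l}-y_l).$$
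If $s=n$, this is zero by Lemma 7. If $s<n$, then by 1 and 2 the polynomial $P$ is a fixed product free of $u_s,u_{s+1}$, times the sum in (S) for the shape $\sigma^-$. Thus $P$ is symmetric in $u_s,u_{s+1}$, and Lemma 7 again gives zero. ∎

### 5.3. Proof of Corollary 4

Put $a_j=a=-\alpha$ and $b_i=b=\beta$. A tableau with a primed letter has an initial primed cell, whose weight is $b-b=0$. An unmarked cell with letter $s$ has the following weight.

| | $\pi_s>\pi_{s+1}$ | $\pi_s=\pi_{s+1}$ |
|---|---|---|
| initial | $a-b$ | $0$ |
| not initial | $0$ | $b-a$ |

Call an unmarked cell *bad* if it is not initial and is read when $\pi_s=\pi_{s+1}$. There are $|\nu/\kappa|+|\lambda|-|\mu|$ unmarked cells. So it suffices to show that a marked tableau of nonzero weight has no bad cell.

Suppose it has one. Take the largest integer $s$ occurring in a bad cell, and let $\gamma=(i,j)$ be the first bad cell with this letter. Its left neighbour contains $s$, has nonzero weight, and is not bad. Hence row $s$ is longer than row $s+1$ just after that neighbour is read.

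When $\gamma$ is read, these two rows are equal. So a marked $s+1$ was read in between. By column strictness it lies in $(i-1,j-1)$. Then $(i-1,j)$ belongs to the shape and must also contain $s+1$, so it is not initial.

The cell $(i-1,j)$ is read immediately after $\gamma$, when $\pi_s=\pi_{s+1}$, so it cannot be marked. Since its weight is nonzero, it is bad. This contradicts the maximality of $s$. ∎
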